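\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\IOE}{\mathrm{IOE}}
\newcommand{\AED}{\mathrm{AED}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\frd}{\mathfrak d}
\newcommand{\frb}{\mathfrak b}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\uhr}{{\upharpoonright}}
\newcommand{\eps}{\varepsilon}
\newcommand{\red}{\sqsubseteq}
\newcommand{\Ed}[1]{{\neq^*_{#1}}}
\newcommand{\Sl}[1]{{\not\ni^*_{#1}}}

\title[Endpoints and exact bounds]{Density problems in the Muchnik and Medvedev degrees: endpoints and exact bounds}
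\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cD(p)$ consist of the bit sequences whose agreement with every computable sequence has lower density at most $p$, and let $\cB(p)$ be the dual problem. For $0<p<1/2$, Monin and Nies identified their Muchnik degrees with those of $\IOE(2^{2^n})$ and $\AED(2^{2^n})$, the bounded infinitely often equal and almost everywhere different functions. We extend both equivalences, and their analogs for cardinal characteristics, to $p=0$ and to agreement of density exactly $1/2$. This answers three questions of Monin and Nies. In particular, the infimum defining the $\Gamma$-value of an oracle is attained whenever it is $0$.

We also determine the Medvedev ordering for $0\le p<1/2$. The problems $\cD(p)$ form a strict chain, while the problems $\cB(p)$ fall into exactly two degrees.

Finally we obtain exact hierarchy theorems. If $g$ satisfies a growth condition met by $2^n$ and $2^{2^n}$, then $\IOE(g)\le_W\IOE(h)$ iff $g(n)\le h(n^k)$ for some $k$ and almost all $n$. If $\sum 1/g(n)<\infty$, then $\AED(h)\le_W\AED(g)$ iff $g(n)\le k\,h(kn)$ for some $k$ and almost all $n$.
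\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

One way for an oracle to be strong is to compute a bit sequence that no computable sequence approximates well. Write $x\lra y$ for the set of positions where $x$ and $y$ agree, and $\underline\rho$ for lower asymptotic density. The quantities
\[\gamma(Y)=\sup\{\underline\rho(x\lra Y): x\text{ computable}\},\qquad \Gamma(A)=\inf\{\gamma(Y):Y\equiv_T A\}\]
were introduced in \cite{HJMS} and \cite{ACDJL}. Monin \cite{Monin} proved that $\Gamma(A)<1/2$ implies $\Gamma(A)=0$. Monin and Nies \cite{MN} derived this from a coincidence of mass problems, which they dualised and transferred to set theory. Their theorem involves a parameter in the open interval $(0,1/2)$. We settle what happens at the ends of this interval, how uniform the coincidences are, and which bounds can occur in them.

\subsection{The mass problems}
For sets of functions $\mathcal C,\mathcal E$, Muchnik reducibility $\mathcal C\le_W\mathcal E$ means that every member of $\mathcal E$ computes a member of $\mathcal C$. Medvedev reducibility $\mathcal C\le_S\mathcal E$ means that one Turing functional does this for all members of $\mathcal E$. An \emph{order function} is computable, nondecreasing and unbounded. We take its values to be at least $2$; finitely many values never matter. Logarithms are to base $2$, and
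\[h_0(n)=2^{2^n}.\]
In the following list $x$ ranges over computable functions, or over computable bit sequences in the last four items, where $y$ is a bit sequence as well.
\begin{itemize}
\item $y\in\IOE(h)$ if $y$ agrees infinitely often with every $x<h$.
\item $y\in\AED(h)$ if $y<h$ and $y$ agrees only finitely often with every $x$.
\item $y\in\cD(p)$ if $\underline\rho(x\lra y)\le p$ for every $x$.
\item $y\in\cB(p)$ if $\underline\rho(x\lra y)>p$ for every $x$.
\item $y\in\cD_*$ if there is no $x$ such that $x\lra y$ has density $1/2$.
\item $y\in\cB_*$ if $x\lra y$ has density $1/2$ for every $x$.
\end{itemize}
Thus $\cD(0)\subseteq\cD(p)\subseteq\cD_*$ and $\cB(0)\supseteq\cB(p)\supseteq\cB_*$ for $p<1/2$. The corresponding cardinal characteristics are recalled in Section~\ref{s:cc}.

\subsection{Coincidences}
The main theorem of Monin and Nies \cite[Theorems 3.5 and 4.5]{MN} says that for $0<p<1/2$,
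\begin{equation}\label{eq:MN}
\cD(p)\equiv_W\IOE(h_0)\quad\text{and}\quad\cB(p)\equiv_S\AED(h_0),
\end{equation}
and that $\frd(p)=\frd(\neq^*,h_0)$ and $\frb(p)=\frb(\neq^*,h_0)$. Greenberg, Kuyper and Turetsky \cite{GKT} obtain these coincidences, for the same range of $p$, from a single abstract theorem. We prove the following.

\begin{theorem}\label{thm:A}
Let $0\le p<1/2$.
\begin{enumerate}
\item[(i)] $\cD(p)\equiv_W\cD_*\equiv_W\IOE(h_0)$ and $\cB(p)\equiv_W\cB_*\equiv_W\AED(h_0)$.
\item[(ii)] In $\mathrm{ZFC}$, $\frd(p)=\frd(\neq^*,h_0)$ and $\frb(p)=\frb(\neq^*,h_0)$.
\item[(iii)] If $p<q<1/2$ then $\cD(q)<_S\cD(p)$. If $p>0$ then $\cB(0)<_S\cB(p)\equiv_S\cB_*$.
\end{enumerate}
\end{theorem}

Monin and Nies asked whether $\cD(0)\equiv_W\cD(1/4)$; whether $\IOE(h_0)\equiv_W\IOE(f)$ for some computable $f$ that dominates all the functions $2^{a^n}$; and whether every set computed by an oracle of $\Gamma$-value $1/2$ agrees with some computable set at lower density $1/2$ \cite[Questions 6.1--6.3]{MN}. All three answers are affirmative; see Theorem~\ref{thm:cycle} and Corollary~\ref{cor:gamma}. By (iii), the nonuniformity in (i) cannot be removed.

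\subsection{Hierarchies}
Call an order function $g$ \emph{steep} if there is $c$ such that $g(n^c)\ge g(n)^n$ for almost all $n$. Examples are $2^{\lceil\sqrt n\rceil}$, $2^n$ and $h_0$.

\begin{theorem}\label{thm:B}
Let $g,h$ be order functions with $\sum_n1/g(n)<\infty$.
\begin{enumerate}
\item[(i)] If $g$ or $h$ is steep, then $\IOE(g)\le_W\IOE(h)$ iff $\exists k\,\forall^\infty n\,[g(n)\le h(n^k)]$.
\item[(ii)] $\AED(h)\le_W\AED(g)$ iff $\AED(h)\le_S\AED(g)$ iff $\exists k\,\forall^\infty n\,[g(n)\le k\,h(kn)]$.
\end{enumerate}
\end{theorem}

This identifies all the bounds that can replace $h_0$ in Theorem~\ref{thm:A}(i).

\begin{cor}\label{cor:C}
Let $h$ be any order function and $0\le p<1/2$. Then
\begin{align*}
\IOE(h)\equiv_W\cD(p)&\iff\exists k\,\forall^\infty n\ [\,n^{1/k}\le\log\log h(n)\le n^k\,],\\
\AED(h)\equiv_W\cB(p)&\iff\exists k\,\forall^\infty n\ [\,n/k\le\log\log h(n)\le kn\,].
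\end{align*}
\end{cor}

Indeed, Theorem~\ref{thm:B} with $g=h_0$ characterises the lower bounds on $h$. Either lower bound makes $\sum1/h(n)$ converge, so the theorem applies again with the roles exchanged.

For comparison, \cite[Lemma 3.1]{MN} shows that both hierarchies are invariant under $n\mapsto2n$. The separation $\IOE(g)\not\le_W\IOE(h)$ in \cite[Theorem 5.3]{MN}, obtained with J.~Miller, assumes that $\log g(n)>\prod_{i\le2^{kn}}h(i)$ for each $k$ and almost all $n$. That the $\AED$ hierarchy is proper follows from Khan and Miller \cite{KhM}; see \cite{BKKN}. Quantitative results for the related hierarchies of initial segment complexity and of bounded diagonally noncomputable functions are due to Hudelson \cite{Hud}, Jananthan \cite{Jan} and Liu \cite{Liu}. We do not know of an earlier exact criterion for either of our two hierarchies. Theorem~\ref{thm:B} does not cover all slowly growing bounds; see Section~\ref{s:q}.

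\section{Relations and reductions in several rounds}\label{s:rel}

We use the formalism of \cite[Section 2]{MN}. Given a relation $R\subseteq X\times Y$, call the members of $X$ \emph{challenges} and the members of $Y$ \emph{responses}, and say that $y$ \emph{answers} $x$ if $xRy$. Let $\cD(R)$ be the set of challenges without a computable answer.

Bits are written as $\pm1$. We put $\ip xy_J=\sum_{i\in J}x(i)y(i)$ and $\ip xy_n=\ip xy_{[0,n)}$. For bit sequences define
\begin{align*}
x\bowtie_py&\iff\underline\rho(x\lra y)>p,\\
x\bowtie_*y&\iff\ip xy_n=o(n),\\
x\bowtie^cy&\iff|\ip xy_n|=O(n/(\log n)^c)\qquad(c=1,2,\dots).
\end{align*}
For $x\in{}^\omega\omega$ and $y<h$, let $x\neq^*_hy$ mean that $x(n)\ne y(n)$ for almost all $n$. Then $\cD(\bowtie_p)=\cD(p)$, $\cD(\bowtie_*)=\cD_*$ and $\cD(\neq^*_h)=\IOE(h)$.

Let $u,L$ be computable and positive. The challenges of the relation $\Sl{u,L}$ are the \emph{slaloms} $s$ with $s(m)\subseteq[0,u(m))$ and $|s(m)|\le L(m)$. A function $y<u$ answers $s$ if $y(m)\notin s(m)$ for almost all $m$.

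The next notion is a reduction to a sequential composition in the sense of Blass \cite{Blass}. For effective sequential composition see \cite{GKT}.

\begin{definition}
Write $R\red S$ if there are $r$ and computable maps $\Psi_1,\dots,\Psi_r,\Theta$ with the following property. If $x$ is a challenge for $R$, and $y_j$ answers the $S$-challenge $\Psi_j(x,y_1,\dots,y_{j-1})$ for each $j\le r$, then $\Theta(y_1,\dots,y_r)$ answers $x$.
\end{definition}

Substituting one reduction into each round of another shows that $\red$ is transitive.

\begin{lemma}\label{lem:transfer}
If $R\red S$ then $\cD(S)\le_W\cD(R)$.
\end{lemma}
\begin{proof}
Suppose that $x$ computes no member of $\cD(S)$. We can choose computable answers $y_1,\dots,y_r$ in turn, since each new challenge is computable in $x$. Then $\Theta(y_1,\dots,y_r)$ is a computable answer to $x$.
\end{proof}

Parts (i) and (ii) of the next lemma are standard; see \cite[Section 3]{CM}. Part (iii) is a pigeonhole argument in the spirit of Jockusch's reduction of $\mathrm{DNR}_k$ to $\mathrm{DNR}_{k^2}$ \cite{Jockusch}.

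\begin{lemma}\label{lem:blocks}
Let $(J_m)$ be a computable partition of $\omega$ into finite intervals.
\begin{enumerate}
\item[(i)] If $|J_m|\ge L(m)$ and $\prod_{i\in J_m}g(i)\le u(m)$ for almost all $m$, then $\Sl{u,L}\red\Ed g$.
\item[(ii)] If $|J_m|\le L(m)$ and $h\ge u(m)$ on $J_m$ for almost all $m$, then $\Ed h\red\Sl{u,L}$.
\item[(iii)] $\Sl{u^r,L^r}\red\Sl{u,L}$ for each $r\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Code the $g$-bounded tuples on $J_m$ by numbers below $u(m)$. Given $s$, define a challenge that agrees with the $j$-th tuple in $s(m)$ at the $j$-th point of $J_m$. If $y$ answers it, then $y\uhr J_m\notin s(m)$ for almost all $m$.

(ii) Given $x$, use the slalom $s(m)=x[J_m]\cap[0,u(m))$. Given an answer $y$, repeat the value $y(m)$ throughout $J_m$.

(iii) View the numbers below $u(m)^r$ as $r$-tuples of numbers below $u(m)$. Let $s_j(m)$ be the set of tuples in $s(m)$ that begin with $y_1(m),\dots,y_j(m)$. The $j$-th challenge lists the $L(m)$ values that occur most often as the $j$-th entry of a tuple in $s_{j-1}(m)$, or all such values if there are fewer. If $y_j(m)$ is not listed, then $|s_j(m)|\le|s_{j-1}(m)|/(L(m)+1)$. So $|s_r(m)|<1$ for almost all $m$, and $(y_1,\dots,y_r)$ answers $s$.
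\end{proof}

\begin{prop}\label{prop:poly}
Suppose that $g$ or $h$ is steep and $g(n)\le h(n^k)$ for almost all $n$. Then $\Ed h\red\Ed g$.
\end{prop}
\begin{proof}
If $h$ is steep, so is $g'(n)=h(n^k)$, and trivially $\Ed{g'}\red\Ed g$. So we may assume that $g$ is steep, with constant $c$. Put $L(m)=2^m$ and $u(m)=g(2^{m+1})^{2^m}$. Lemma~\ref{lem:blocks}(i), with consecutive intervals of lengths $2^m$, gives $\Sl{u,L}\red\Ed g$.

Let $d=2ck$ and $r=d+1$. Let $J_m=[2^{dm},2^{d(m+1)})$ for $m\ge1$, and $J_0=[0,2^d)$. For large $m$ we have $|J_m|\le L(m)^r$, and for $i\in J_m$,
\[h(i)\ge g(4^{mc})\ge g(4^m)^{4^m}\ge u(m)^r.\]
Hence $\Ed h\red\Sl{u^r,L^r}\red\Sl{u,L}$ by Lemma~\ref{lem:blocks}(ii) and (iii).
\end{proof}

\section{Coincidences of Muchnik degrees}\label{s:co}

The use of list decoding to pass from density to slaloms is due to Monin \cite{Monin}. In \cite{MN} the lists have constant size. Proposition~\ref{prop:poly} lets us afford lists of polynomial size, and hence a decoding radius that tends to $1/2$.

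We use Hoeffding's inequality: a sum of $n$ independent variables with values in $[-1,1]$ differs from its mean by $t$ or more with probability at most $2\exp(-t^2/2n)$. From now on
\[I_m=[2^m,2^{m+1}),\qquad u(m)=h_0(\lfloor m/2\rfloor).\]
The following is a version of the Johnson bound.

\begin{lemma}\label{lem:code}
There are a number $m_0$ and a computable family of words $w^a_m\in\{\pm1\}^{I_m}$, $a<u(m)$, as follows. Let
\[\Lambda_m(x,\eps)=\{a:|\ip x{w^a_m}_J|\ge\eps2^m\text{ for some initial segment $J$ of }I_m\}.\]
If $m\ge m_0$, $0<\eps\le1$ and $\eps^2\ge8\cdot2^{-m/5}$, then $|\Lambda_m(x,\eps)|\le16\eps^{-3}$ for every bit sequence $x$.
\end{lemma}
\begin{proof}
We require $|\ip{w^a_m}{w^b_m}_J|\le2^{4m/5}$ for all $a\ne b$ and all initial segments $J$. Random words fail with probability at most $2^mu(m)^2\cdot2\exp(-2^{3m/5}/2)$, which is below $1$ for large $m$. So suitable words can be found by search.

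Fix $J$, and suppose that $\ell\ge1$ words satisfy $|\ip x{w^a_m}_J|\ge\eps2^{m-1}$. Add them with the signs of these inner products and apply Cauchy--Schwarz:
\[(\ell\eps2^{m-1})^2\le2^m(\ell2^m+\ell^22^{4m/5}).\]
Since $2^{-m/5}\le\eps^2/8$, this gives $\ell\le8\eps^{-2}$. Rounding $|J|$ down to a multiple of $\lceil\eps2^{m-1}\rceil$ changes an inner product by less than $\eps2^{m-1}$. There are at most $2/\eps$ positive multiples to consider, and the bound follows.
\end{proof}

For $z<u$, let $W(z)$ be the sequence that equals $w_m^{z(m)}$ on each $I_m$, and $1$ at position $0$. If $z(m)\notin\Lambda_m(x,\eps_m)$ for almost all $m$, then
\begin{equation}\label{eq:W}
|\ip x{W(z)}_n|\le O(1)+\sum_{m\le\log n}\eps_m2^m.
\end{equation}

\subsection{The problems $\cD(p)$}

\begin{theorem}\label{thm:cycle}
Let $0\le p<1/2$, $c\ge1$ and $h_1(n)=2^{2^{n^2}}$. Then
\[\Ed{h_0}\red\Ed{h_1}\red{\bowtie_0}\red{\bowtie_p}\red{\bowtie_*}\red{\bowtie^c}\red\Ed{h_0}.\]
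Hence $\IOE(h_0)$, $\IOE(h_1)$, $\cD(p)$, $\cD_*$ and $\cD(\bowtie^c)$ are Muchnik equivalent.
\end{theorem}
\begin{proof}
The first reduction is an instance of Proposition~\ref{prop:poly}. The third, fourth and fifth use identity maps.

\smallskip\noindent\fbox{$\Ed{h_1}\red{\bowtie_0}$} (as in \cite[Remark 3.4]{MN}). Cut $\omega$ into intervals of lengths $2^{n^2}$, and identify the words on the $n$-th interval with the numbers below $h_1(n)$. Given $x$, write the negation of the word $x(n)$ on the $n$-th interval, or any word if $x(n)\ge h_1(n)$. Given a response $y$, read off its words. If these agree with $x$ infinitely often, then $y$ differs from our sequence on infinitely many entire intervals. The agreement then has lower density $0$.

\smallskip\noindent\fbox{${\bowtie^c}\red\Ed{h_0}$} Put $\eps_m=(m+1)^{-c}$ and $L(m)=16(m+1)^{3c}$. By Lemma~\ref{lem:code} and \eqref{eq:W}, the maps $x\mapsto(\Lambda_m(x,\eps_m))_m$ and $z\mapsto W(z)$ show that ${\bowtie^c}\red\Sl{u,L}$. (Finitely many lists are replaced by $\emptyset$.)

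Let $k=3c+2$ and $h(i)=h_0(\lfloor i^{1/k}\rfloor)$, and take consecutive intervals $J_m$ of lengths $L(m)$. For large $m$ and $i\in J_m$ we have $i^{1/k}\le m/4$. Therefore
\[\log\prod_{i\in J_m}h(i)\le L(m)2^{m/4}\le\log u(m).\]
So $\Sl{u,L}\red\Ed h$ by Lemma~\ref{lem:blocks}(i). Finally $h(n^k)=h_0(n)$, so $\Ed h\red\Ed{h_0}$ by Proposition~\ref{prop:poly}.
\end{proof}

\begin{cor}\label{cor:gamma}
If $\Gamma(A)<1/2$, then $\gamma(Y)=0$ for some $Y\equiv_TA$. If $\Gamma(A)\ge1/2$, then for all $Y\le_TA$ and $c\ge1$ there is a computable $x$ such that
\[|(x\lra Y)\cap[0,n)|=n/2+O(n/(\log n)^c).\]
\end{cor}
\begin{proof}
Overwriting a sequence with $A$ at the powers of $2$ does not change its $\gamma$-value. So $\Gamma(A)<1/2$ iff $A$ computes a member of $\cD(p)$ for some $p<1/2$. By the theorem, this is equivalent to computing a member of $\cD(0)$, and also to computing a member of $\cD(\bowtie^c)$.
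\end{proof}

\subsection{The problems $\cB(p)$}
Reductions in several rounds do not dualise to the problems $\cB$, as Theorem~\ref{thm:B}(ii) will confirm. So $\cB(0)$ needs a different argument. Leaving aside high oracles, a member of $\cB(0)$ obeys a lower bound on its initial segment complexity. If it exceeds the bound by an amount tending to infinity, its initial segments already form an $\AED$ function. If not, it can locate infinitely many nearly shortest programs, and these are nearly incompressible. The split into high and nonhigh oracles follows Kjos-Hanssen, Merkle and Stephan \cite{KMS}.

\begin{theorem}\label{thm:dual}
$\cB_*\le_S\AED(h_0)\le_W\cB(0)$.
\end{theorem}
\begin{proof}
\fbox{$\cB_*\le_S\AED(h_0)$} Given $y\in\AED(h_0)$, let $z(m)=y(\lfloor m/2\rfloor)$. Then $z\in\AED(u)$. For computable $x$ and rational $\eps\in(0,1]$, the sets $\Lambda_m(x,\eps)$ are uniformly computable and of bounded size. They are covered by finitely many computable functions, so $z(m)\notin\Lambda_m(x,\eps)$ for almost all $m$. By \eqref{eq:W}, $|\ip x{W(z)}_n|\le2\eps n+O(1)$. Thus $W(z)\in\cB_*$.

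\smallskip\noindent\fbox{$\AED(h_0)\le_W\cB(0)$} Let $y\in\cB(0)$. Suppose first that some $f\le_Ty$ dominates all computable functions. Let $z(n)$ be the least number different from all $\varphi_j(n)$, $j<n$, that converge within $f(n)$ steps. Then $z\in\AED(h_0)$. So assume that there is no such $f$. Let $C$ denote plain Kolmogorov complexity with respect to an optimal machine $\mathbb U$.

\begin{claim}\label{cl:lower}
There is $b$ such that $C(y\uhr2^m)\ge\log m-b$ for all $m\ge1$.
\end{claim}

To see this, list the pairs $(c,\pi)$, where $c\ge1$ and $\pi$ is a binary string, in nondecreasing order of $c+|\pi|$. Assign to them consecutive intervals $[a,a+c)$, starting at $0$. The pairs with $c+|\pi|\le j$ take up a total length of at most $\sum_cc\,2^{j-c+1}=2^{j+2}$. So the interval of $(c,\pi)$ satisfies $a+c\le2^{c+|\pi|+2}$.

Suppose that the claim fails. Given $c$, the oracle $y$ can find $m$ and $\pi$ with $\mathbb U(\pi)=y\uhr2^m$ and $c+|\pi|+2\le\log m$. Let $f(c)$ be the running time of $\mathbb U(\pi)$. There is a computable $t$ with $t(c)\ge f(c)$ for infinitely many $c$.

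Define a computable $x$ as follows. Let $[a,a+c)$ be assigned to $(c,\pi)$. If $\mathbb U(\pi)$ halts within $t(c)$ steps with an output of length at least $2^{a+c}$, let $x$ be the negation of that output on $[2^a,2^{a+c})$. All other bits of $x$ are $1$. For the pair found by $y$ we have $a+c\le m$. So whenever $t(c)\ge f(c)$, the sequences $x$ and $y$ agree on at most $2^a$ of the first $2^{a+c}$ positions. Hence $\underline\rho(x\lra y)=0$. This contradiction proves the claim.

\smallskip\noindent\emph{Case 1: $C(y\uhr2^m)-\log m\to\infty$.} Let $z(m)=y\uhr2^m$, viewed as a number below $h_0(m)$. If $x$ is computable and $x(m)=z(m)$, then $C(y\uhr2^m)\le\log m+O(1)$. So $z\in\AED(h_0)$.

\smallskip\noindent\emph{Case 2: there is $d$ with $C(y\uhr2^m)\le\log m+d$ for infinitely many $m$.} Given $n$, use $y$ to search for $m$ and $\pi_n$ such that
\[\mathbb U(\pi_n)=y\uhr2^m\quad\text{and}\quad2^n\le|\pi_n|\le\log m+d.\]
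By Claim~\ref{cl:lower} the search succeeds, and
\[C(\pi_n)\ge C(y\uhr2^m)-O(1)\ge|\pi_n|-O(1).\]
Let $z(n)=\pi_n\uhr2^n$. If $x$ is computable and $x(n)=z(n)$, then $\pi_n$ is described by $1^n0$ followed by its last $|\pi_n|-2^n$ bits. This forces $2^n\le n+O(1)$. So again $z\in\AED(h_0)$.
\end{proof}

Since $\cB(0)\le_S\cB(p)\le_S\cB_*$, Theorem~\ref{thm:A}(i) is proved. Together with \eqref{eq:MN} we also obtain $\cB(p)\equiv_S\cB_*$ for $0<p<1/2$.

\section{The analog for cardinal characteristics}\label{s:cc}

Let $\frd(R)$ be the least size of a set of responses that contains an answer to every challenge. Let $\frb(R)$ be the least size of a set of challenges with no common answer. The symbols $\frd(p),\frb(p)$ refer to $\bowtie_p$, and $\frd(\neq^*,h),\frb(\neq^*,h)$ refer to $\neq^*_h$. Note that $\frd(\neq^*,h)$ is infinite. The next lemma is the usual property of sequential composition \cite{Blass}.

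\begin{lemma}
If $R\red S$ then $\frb(S)\le\frb(R)$. If also $\frd(R)$ is infinite, then $\frd(R)\le\frd(S)$.
\end{lemma}
\begin{proof}
Given fewer than $\frb(S)$ challenges $x$ for $R$, choose in turn a common answer $y_j$ to all the $\Psi_j(x,y_1,\dots,y_{j-1})$. Then $\Theta(y_1,\dots,y_r)$ answers every $x$. If $G$ witnesses $\frd(S)$, then $\Theta[G^r]$ contains an answer to every $R$-challenge. So $\frd(R)\le\frd(S)^r$.
\end{proof}

With Theorem~\ref{thm:cycle} and Proposition~\ref{prop:poly} this yields the following, which contains Theorem~\ref{thm:A}(ii).

\begin{theorem}
All the relations in Theorem~\ref{thm:cycle} have the same $\frd$ and the same $\frb$. If $g$ is steep, $k\ge1$ and $h(n)=g(n^k)$, then $\frd(\neq^*,g)=\frd(\neq^*,h)$ and $\frb(\neq^*,g)=\frb(\neq^*,h)$.
\end{theorem}

Here the analogy with computability breaks down. The bounds $h_0$ and $h_1$ give the same cardinals, yet $\AED(h_1)<_W\AED(h_0)$ by Theorem~\ref{thm:B}(ii).

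\section{The hierarchy of problems $\IOE(h)$ in the weak degrees}\label{s:ioe}

We prove Theorem~\ref{thm:B}(i). The implication from right to left follows from Proposition~\ref{prop:poly} and Lemma~\ref{lem:transfer}. For the converse, assume that for each $k$ there are infinitely many $n$ with $g(n)>h(n^k)$.

As in \cite[Section 5]{MN}, we force with computable trees. There the trees contain fully branching blocks, and each output value of a functional halves the height of a block. We ask only that the \emph{projection} of the tree to a set of coordinates be full. Dealing with $\ell$ output values then divides the size of this set by about $2\ell$, rather than by $2^\ell$. The reason is the following lemma.

\begin{lemma}\label{lem:cells}
Let $A_i$, $i\in I$, be finitely many finite sets with $k\sum_i1/|A_i|\le1/2$, and let $m>2k|I|$. One can compute $v_1,\dots,v_m\in\prod_iA_i$ such that, for any sets $S_i$ of size at most $k$, some $v_j$ satisfies $v_j(i)\notin S_i$ for all $i\in I$.
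\end{lemma}
\begin{proof}
Let $v_1(i),v_2(i),\dots$ run cyclically through $A_i$. The sets $S_i$ exclude at most $k\sum_i(m/|A_i|+1)<m$ indices $j$.
\end{proof}

\begin{definition}
For finite $E\subseteq\omega$, a \emph{pattern} on $E$ is an $h$-bounded function with domain $E$. Let $\pi(E)$ be the number of patterns on $E$, and
\[\nu(E)=|\{n:g(n)\le2\pi(E)\}|.\]
Every nonempty finite set has \emph{rank} $0$. A set has rank $r+1$ if it is a disjoint union of sets $E_1,\dots,E_m$ of rank $r$, where $m>2\max_j\nu(E_j)$.
\end{definition}

\begin{lemma}\label{lem:rank}
For all $r$ and $a$ there is a subset of $[a,\infty)$ of rank $r$.
\end{lemma}
\begin{proof}
Let $c$ witness that $g$ or $h$ is steep. Given $n$, put
\[t_0=1,\qquad t_{j+1}=t_j\,(2\max(n,t_j+1)^c+1).\]
There is $k$ such that $t_r\le n^k$ for all large $n$. Choose a large $n$ with $g(n)>h(n^{c(k+1)})$. Then $[a,a+t_r)\subseteq[0,n^{k+1})$. Let $E\subseteq[a,a+t_r)$ be nonempty, and let $N=\max(n,|E|+1)$. If $g$ is steep, then
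\[2\pi(E)<g(n)^{|E|+1}\le g(N)^N\le g(N^c).\]
If $h$ is steep, then
\[2\pi(E)\le h(n^{k+1})^{n^{k+1}}\le h(n^{c(k+1)})<g(N^c).\]
In both cases $\nu(E)\le N^c$. By induction on $j\le r$, every subset of $[a,a+t_r)$ of size $t_j$ has rank $j$.
\end{proof}

A tree $T$ \emph{shatters $E$ above $\sigma$} if $\min E\ge|\sigma|$ and every pattern on $E$ is a restriction of some $\tau\in T$ extending $\sigma$. A \emph{condition} is a nonempty computable tree $T$ of $h$-bounded strings, without dead ends, that shatters a set of each rank above each of its nodes. The full tree is a condition by Lemma~\ref{lem:rank}. If $T$ is a condition and $\sigma\in T$, so is the tree $T_\sigma$ of nodes comparable with $\sigma$.

We grow trees by the following scheme, here and in Section~\ref{s:S}. At stage $s$ we have a finite set $F_s$ of \emph{leaves}. One leaf is \emph{active} and is replaced by one or more proper extensions. Every other leaf is \emph{passive} and is replaced by one proper extension. Each pair $(\rho,r)$ of a string and a number is considered at infinitely many stages, and at such a stage we choose the active leaf to extend $\rho$ if possible. If all stages are effective, the prefixes of leaves form a computable tree without dead ends. Each of its paths extends a member of each $F_s$.

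\begin{lemma}\label{lem:thin}
Let $T$ be a condition and $\Phi$ a functional. There is a condition $T'\subseteq T$ such that $\Phi^y\notin\IOE(g)$ for every path $y$ of $T'$.
\end{lemma}
\begin{proof}
If there are $\sigma\in T$ and $n$ such that $\Phi^\tau(n)$ diverges for all $\tau\in T_\sigma$, let $T'=T_\sigma$. Otherwise we can effectively extend any node within $T$ so that $\Phi$ converges below any given bound.

Fix $n_0$ with $\sum_{n\ge n_0}1/g(n)\le1/4$, and let $F_0$ consist of the empty string. We grow $T'$ together with a computable $v<g$, which is $0$ below $n_0$. At the start of stage $s$, the function $v$ is defined below a number $n_s$, we have $g(n_s)\ge2|F_s|$, and
\[\Phi^\tau(n){\downarrow}\ne v(n)\quad\text{for all }\tau\in F_s\text{ and }n_0\le n<n_s.\]

Let $(\rho,r)$ be the current pair and $\sigma$ the active leaf. Search for a set $E=E_1\cup\dots\cup E_m$ of rank $r+1$, decomposed as in the definition, that $T$ shatters above $\sigma$. Choose $n_{s+1}>n_s$ with $g(n_{s+1})\ge2(|F_s|+\pi(E))$. Extend the passive leaves so that $\Phi$ converges below $n_{s+1}$. For each pattern $w$ on $E$, choose $\tau_w\in T$ extending $\sigma$ and $w$ on which $\Phi$ converges below $n_{s+1}$.

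For $n_s\le n<n_{s+1}$, let $A_n$ be the set of values below $g(n)$ that no passive leaf produces at $n$. Then $|A_n|\ge g(n)/2$. Let $I$ consist of those $n$ in this range for which $g(n)\le2\max_j\pi(E_j)$. Since $m>2|I|$, Lemma~\ref{lem:cells} with $k=1$ provides $v_1,\dots,v_m\in\prod_{n\in I}A_n$.

We claim that for some $j$, every pattern on $E_j$ extends to a pattern $w$ on $E$ such that $\Phi^{\tau_w}$ differs from $v_j$ everywhere on $I$. If not, choose a counterexample on each $E_j$ and let $w$ be their union. Then $\Phi^{\tau_w}$ agrees with every $v_j$ somewhere on $I$, contrary to the choice of the $v_j$.

Find such a $j$. Replace $\sigma$ by one such $\tau_w$ for each pattern on $E_j$, and let $v=v_j$ on $I$. For each remaining $n\in[n_s,n_{s+1})$ we have $|A_n|>\pi(E_j)$. So we can choose $v(n)\in A_n$ different from the values produced by the new extensions of $\sigma$. This completes the stage.

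The resulting tree shatters the set $E_j$ of rank $r$ above $\sigma$. By the choice of active leaves it is a condition. Along each of its paths, $\Phi$ differs from $v$ from $n_0$ on.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(i), completed]
Build a decreasing sequence of conditions, applying Lemma~\ref{lem:thin} to each functional. In between, treat each pair of a computable $x<h$ and a number $a$. The current tree $T$ shatters a nonempty set above a node of length $a$. So it has a node $\tau$ with $\tau(i)=x(i)$ for some $i\ge a$, and we pass to $T_\tau$. By compactness the conditions have a common path. It lies in $\IOE(h)$ and computes no member of $\IOE(g)$.
\end{proof}

\begin{remark}
For a single functional and the full tree, the construction can be run with $r=0$ at every stage. It then needs only sets of rank $1$ beyond every bound, and the resulting tree still has a path in $\IOE(h)$. For $h=h_0$ and $g(n)=h_0(4n)$, the interval $[a,N)$ has rank $1$ for large $N$, because its singletons satisfy $\nu\le N/4+1$. So $\IOE(h_0)<_S\IOE(g)$. Thus the weak equivalence in \cite[Lemma 3.1]{MN} cannot be made strong, a point left open there.
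\end{remark}

\section{The hierarchy of problems $\AED(h)$}\label{s:aed}

We prove Theorem~\ref{thm:B}(ii). Suppose first that $g(n)\le k\,h(kn)$ for almost all $n$. Given $y\in\AED(g)$, put $z(i)=\lfloor y(\lfloor i/k\rfloor)/k\rfloor$. After a fixed finite modification, $z<h$. If $z$ agreed infinitely often with a computable $x$, then $y$ would agree infinitely often with one of the functions $n\mapsto k\,x(kn+a)+b$, where $a,b<k$. So $\AED(h)\le_S\AED(g)$.

For the converse we adapt forcing with bushy trees \cite{KhM}. We measure the size of a set of strings against slaloms rather than trees. This allows us to apply Lemma~\ref{lem:cells}, where the number of strings needed is linear in their length.

In this section strings are $g$-bounded, and a \emph{$k$-slalom} is a sequence $S$ of sets of size at most $k$, not necessarily computable. A string $\rho\supseteq\sigma$ \emph{avoids $S$ above $\sigma$} if $\rho(i)\notin S(i)$ for $|\sigma|\le i<|\rho|$.

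\begin{definition}
A set $U$ of strings is \emph{$k$-big above $\sigma$} if, for every $k$-slalom $S$, some $\rho\in U$ extending $\sigma$ avoids $S$ above $\sigma$. Otherwise $U$ is \emph{$k$-small} above $\sigma$, and a slalom for which there is no such $\rho$ is a \emph{witness}.
\end{definition}

The union of a $k$-small set and a $k'$-small set is $(k+k')$-small. By compactness, a $k$-big set has a finite $k$-big subset. So for c.e.\ sets, being $k$-big above $\sigma$ is a c.e.\ property.

\begin{lemma}\label{lem:hit}
Fix a c.e.\ set $U$ of strings, a functional $\Phi$, a string $\sigma_0$ and a nonempty computable set $\mathcal K$ of positive integers. Let $V_n=\{\rho:\Phi^\rho(n){\downarrow}<h(n)\}$. Suppose that
\begin{enumerate}
\item[(a)] for each $k\in\mathcal K$ there are infinitely many $N$ with $g(N)>k\,h(3kN)$;
\item[(b)] $U\cup V_n$ is $K$-big above $\tau$ for all $n$, all $\tau\supseteq\sigma_0$ and all $K$ with $1\le K<g(|\tau|)$.
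\end{enumerate}
Then there is a computable $\psi$ as follows. Let $k\in\mathcal K$, let $\sigma\supseteq\sigma_0$ satisfy $k\sum_{i\ge|\sigma|}1/g(i)\le1/2$, let $S$ be a $k$-slalom, and let $n_0\in\omega$. Then some $\rho$ avoiding $S$ above $\sigma$ either lies in $U$ or satisfies $\Phi^\rho(n)=\psi(n)$ for some $n\ge n_0$.
\end{lemma}
\begin{proof}
Treat each pair $(k,\sigma)$ with $k\in\mathcal K$ and $\sigma\supseteq\sigma_0$ infinitely often. Suppose that $\psi$ is defined below $n_1$. Find $N>\max(|\sigma|,n_1)$ with $g(N)>k\,h(3kN)$. If $k\sum_{|\sigma|\le i<N}1/g(i)>1/2$, let $\psi(n_1)=0$ and go on to the next pair.

Otherwise Lemma~\ref{lem:cells} gives extensions $\tau_0,\dots,\tau_{2kN}$ of $\sigma$ of length $N$ such that every $k$-slalom is avoided above $\sigma$ by one of them. For $j\le2kN$ put $n=n_1+j$. Then $n<3kN$, so $k\,h(n)<g(N)$. By (b), the set $U\cup V_n$ is $k\,h(n)$-big above $\tau_j$. Hence there is $a<h(n)$ such that $U\cup\{\rho:\Phi^\rho(n)=a\}$ is $k$-big above $\tau_j$. Search for such an $a$ and let $\psi(n)=a$.

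Given $k,\sigma,S,n_0$, consider a treatment of $(k,\sigma)$ with $n_1\ge n_0$. Some $\tau_j$ avoids $S$ above $\sigma$, and bigness above $\tau_j$ supplies $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(ii), completed]
Suppose that no $k$ satisfies the inequality in the theorem. Then (a) holds with $\mathcal K$ the set of all positive integers.

A \emph{condition} is now a pair $(\sigma,U)$, where $U$ is c.e., closed under extensions, and $k$-small above $\sigma$ for some $k$ with $1\le k<g(|\sigma|)$. A condition is strengthened by extending $\sigma$ and enlarging $U$. Let $S$ be a witness. There are arbitrarily long $\rho$ avoiding $S$ above $\sigma$. For each of them $\rho\notin U$, and $(\rho,U)$ is a condition with the same witness.

Start with the empty string and the empty set, and take a sequence of conditions that meets the countably many requirements below. Let $y$ be the union of the stems. No initial segment of $y$ lies in any of the sets $U$.

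Let $x$ be computable. Extend the stem, avoiding the witness, to a string $\tau$ with $g(|\tau|)>k+1$. Add to $U$ all strings that agree with $x$ at some position $i\ge|\tau|$. The result is $(k+1)$-small above $\tau$. These requirements ensure that $y\in\AED(g)$.

Let $\Phi$ be a functional and $(\sigma_0,U)$ the current condition. If (b) fails for $n,\tau,K$, pass to $(\tau,U\cup V_n)$. Then $\Phi^y(n)$ is undefined or at least $h(n)$.

If (b) holds, take $\psi$ from Lemma~\ref{lem:hit}. Consider any $n_0$ and any stronger condition $(\sigma,U')$, whose witness is a $k$-slalom $S$. By extending the stem we may assume that $k\sum_{i\ge|\sigma|}1/g(i)\le1/2$. The string $\rho$ given by the lemma is not in $U'$, and hence not in $U$. So the condition $(\rho,U')$ ensures that $\Phi^y(n)=\psi(n)$ for some $n\ge n_0$. We do this for every $n_0$. In either case $\Phi^y\notin\AED(h)$.
\end{proof}

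\section{Separations in the strong degrees}\label{s:S}

It remains to prove the two separations in Theorem~\ref{thm:A}(iii).

\subsection{The problem $\cB(0)$}

\begin{theorem}
$\AED(h_0)\not\le_S\cB(0)$. Hence $\cB(0)<_S\cB(p)$ for $0<p<1/2$.
\end{theorem}
\begin{proof}
Let $g(n)=h_0(512n)$. For $y<g$, put $\Theta(y)=W(z)$, where $z(m)=y(\lfloor m/1024\rfloor)<u(m)$. List the computable bit sequences, noneffectively, as $x_0,x_1,\dots$. Let
\[S(n)=\Lambda_{1024n}(x_j,1/2)\quad\text{when $n$ is an odd multiple of }2^j.\]
After finitely many of these sets are emptied, $S$ is a $128$-slalom by Lemma~\ref{lem:code}.

Suppose that $y(n)\notin S(n)$ for almost all $n$. Then, for each $j$, the sequence $\Theta(y)$ agrees with $x_j$ on at least a quarter of $I_m$ for almost all $m$ in an arithmetic progression. So $\Theta(y)\in\cB(0)$.

Assume that a functional $\Xi$ reduces $\AED(h_0)$ to $\cB(0)$, and let $\Phi=\Xi\circ\Theta$. Apply Lemma~\ref{lem:hit} with $h=h_0$, $U=\emptyset$, $\sigma_0$ empty and $\mathcal K=\{128\}$. Hypothesis (a) is clear. For (b), let $S'$ be a $K$-slalom with $K<g(|\tau|)$. Some $y\supseteq\tau$ avoids $S'$ above $\tau$ and avoids $S$ almost everywhere. Then $\Phi^y$ is total and bounded by $h_0$, so all long initial segments of $y$ lie in $V_n$.

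Starting from a long string and applying the conclusion of the lemma repeatedly, we obtain $y$ that avoids $S$ almost everywhere and such that $\Phi^y$ agrees with $\psi$ infinitely often. This contradicts the choice of $\Xi$.
\end{proof}

\subsection{The problems $\cD(p)$}

\begin{theorem}\label{thm:chain}
If $0\le p<q<1/2$ then $\cD(p)\not\le_S\cD(q)$.
\end{theorem}

By shrinking the interval we may assume that $p$ and $q$ are rational. Put
\[\alpha=1-2q,\qquad\beta=1-2p,\qquad\eps=\min(\alpha,\beta-\alpha)/10.\]
The computable sequences are closed under negation. So $y\in\cD(q)$ iff $\limsup_n\ip xy_n/n\ge\alpha$ for every computable $x$, and likewise for $\cD(p)$ with $\beta$.

We first describe the idea. A string of length $M$ can reach correlation $\alpha$, at various places, with each of about $\log M$ given strings. A slight change of time scale shows that strictly fewer strings can be handled at a higher correlation, even at a somewhat greater length. This gap takes the place of the inequality $m>2|I|$ in Lemma~\ref{lem:thin}.

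Say that $y$ \emph{serves} $x$ within $[A,M]$ if $\ip xy_n\ge\alpha n$ for some $n\in[A,M]$. Say that $v$ \emph{escapes} $z$ on $[N,M']$ if $\ip vz_{[N,n)}\le(\alpha+6\eps)n$ for all $n\in[N,M']$.

\begin{lemma}\label{lem:gap}
There is a computable nondecreasing sequence $(N_P)$ as follows. For every $P$, every power of two $N\ge N_P$ and every bit string $\sigma$, there are $M\ge A>|\sigma|$, $M'>N$ and $m\ge1$ such that:
\begin{enumerate}
\item[(a)] for any $x_1,\dots,x_m$ of length $M$, some $y\supseteq\sigma$ of length $M$ serves all of them within $[A,M]$;
\item[(b)] for any $z_1,\dots,z_P$ of length $M'$, there are $v_1,\dots,v_m$ of length $M'$ such that, for every $z_0$ of length $M'$, some $v_j$ escapes all of $z_0,\dots,z_P$ on $[N,M']$;
\item[(c)] $(P+2^M)\sum_{n\ge M'}2\exp(-\eps^2n/2)<1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L=16\eps^{-3}$ and $K=\lceil2/(1-\alpha)\rceil$. Choose $i_0$ such that Lemma~\ref{lem:code} applies to $\eps$ on all blocks $I_i$ with $i\ge i_0$, and $L\sum_{i\ge i_0}1/u(i)\le1/2$.

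We use the following consequence of that lemma. Let $i_0\le a<b$, and for $1\le j\le m$ let $v_j$ equal $w_i^{\,j\bmod u(i)}$ on $I_i$ whenever $a\le i<b$. Then for any $z$, all but at most
\begin{equation}\label{eq:exc}
Lm\sum_{i\ge a}1/u(i)+L(b-a)
\end{equation}
indices $j$ satisfy $\ip{v_j}z_{[2^a,n)}\le2\eps n$ for all $n\in[2^a,2^b]$. Indeed, each of the at most $L$ members of $\Lambda_i(z,\eps)$ accounts for at most $m/u(i)+1$ indices.

Choose a rational $\eta\in(0,1/2)$ such that $\phi(i)=\lfloor i^{1+\eta}\rfloor$ satisfies
\begin{equation}\label{eq:phi}
\sum_{i<n}\Bigl|\frac{\phi(i+1)-\phi(i)}{\phi(n)}-\frac1n\Bigr|\le\eps\quad\text{for all large }n.
\end{equation}
This is possible because the sum tends to $\int_0^1|(1+\eta)s^\eta-1|\,ds$. Put $\delta=\eta/(32L\log K)$. Let $N_P=2^a$, where $a\ge i_0$ is chosen effectively so that $(P+1)L\sum_{i\ge a}1/u(i)<\delta/2$. Fix an integer $C\ge2$ with $C-1\ge4(P+1)L(\log K)/\delta$. Finally, let $A$ be large in terms of all these constants, $N$ and $\sigma$.

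\smallskip\noindent\emph{Step 1: choosing the lengths.} For $M\ge A$, let $t(M)$ be the largest $m$ for which (a) holds. The function $t$ is nondecreasing, and
\begin{equation}\label{eq:t}
\lfloor\log_K(M/A)\rfloor\le t(M)\le4L\log M.
\end{equation}
For the lower bound, note that a string of length $n$ serves $x$ at $Kn$ once it is extended by copying $x$ on $[n,Kn)$. For the upper bound, apply \eqref{eq:exc} with $a=i_0$, $b=\lceil\log M\rceil$ and $m>4L\log M$. For every $y$, some $j$ then satisfies $\ip{v_j}y_n\le2^{i_0}+2\eps n<\alpha n$ throughout $[A,M]$.

By \eqref{eq:t}, $t(2^A)>t(A^C)$. So there is $M_0\in[A^C,2^A]$ such that $M=\lceil M_0^{1+\eta/4}\rceil$ satisfies $t(M)>t(M_0)$. Put $m=t(M_0)+1$. Then (a) holds, and
\[(C-1)\log_KA\le m\le8L\log M_0\le8LA.\]
Let $M_1=\lfloor M_0^{1-\eta/4}\rfloor\ge A$ and $M'=\phi(M_1)$. Then $M'\ge M_0^{1+\eta/2}$, which gives (c).

Choose $x_1,\dots,x_m$ of length $M_0$ such that no extension of $\sigma$ serves them all within $[A,M_0]$. We claim that
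\begin{equation}\label{eq:miss}
\text{each $y\supseteq\sigma$ of length $M_1$ leaves at least $\delta m$ of the $x_j$ unserved within $[A,M_1]$.}
\end{equation}
Otherwise fewer than $\delta m\le(\eta/4)\log_KM_0$ are left. Serving these one at a time by copying would produce a string of length at most $M_0$ that serves them all.

\smallskip\noindent\emph{Step 2: defining the $v_j$.} Let $z_1,\dots,z_P$ be given. Let $A'$ be the least power of two with $A'\ge\phi(A)$, so that $N<A'\le A^2<M'$. On $[N,A')$, define the $v_j$ from codewords as in \eqref{eq:exc}. Their values below $N$ are irrelevant.

Let $\tilde x_j$ have the constant value $x_j(i)$ on $[\phi(i),\phi(i+1))$, for $i<M_1$. On $[A',M')$ let $v_j=\xi\tilde x_j$, the pointwise product with a bit string $\xi$ chosen so that
\begin{equation}\label{eq:mask}
\ip{v_j}{z_l}_{[A',n)}\le\eps n\quad\text{for all $j$, all $1\le l\le P$ and all }n\in[A',M'].
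\end{equation}
A random $\xi$ fails with probability at most $mP\sum_{n\ge A'}2\exp(-\eps^2n/2)<1$.

\smallskip\noindent\emph{Step 3: verifying (b).} Given $z_0$, let $\tilde z$ equal $0$ below $A'$ and $\xi z_0$ on $[A',M')$. For $i<M_1$, let $\bar y(i)\in[-1,1]$ be the mean of $\tilde z$ on $[\phi(i),\phi(i+1))$. Round the entries of $\bar y$ independently to $\pm1$, preserving expectations. By Hoeffding's inequality, some outcome changes every $\ip{x_j}{\bar y}_n$ with $n\in[A,M_1]$ by at most $\eps n$. Overwrite its first bits with $\sigma$, which costs at most $2|\sigma|\le\eps A$. Applying \eqref{eq:miss} to the result, we find at least $\delta m$ indices $j$ with
\[\ip{x_j}{\bar y}_n\le(\alpha+2\eps)n\quad\text{for all }n\in[A,M_1].\]
For such $j$ and $n$, \eqref{eq:phi} gives $\ip{\tilde x_j}{\tilde z}_{\phi(n)}\le(\alpha+3\eps)\phi(n)$. Since $\phi(n+1)-\phi(n)\le\eps\phi(n)$ for $n\ge A$, it follows that
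\begin{equation}\label{eq:late}
\ip{v_j}{z_0}_{[A',n)}=\ip{\tilde x_j}{\tilde z}_n\le(\alpha+4\eps)n\quad\text{for all }n\in[A',M'].
\end{equation}
On $[N,A')$, the number of indices that are exceptional in the sense of \eqref{eq:exc} for one of $z_0,\dots,z_P$ is less than
\[\delta m/2+2(P+1)L\log A\le\delta m.\]
So some $j$ satisfying \eqref{eq:late} is not exceptional. By \eqref{eq:mask} and \eqref{eq:late}, this $v_j$ escapes all of $z_0,\dots,z_P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
Suppose that $\Phi$ maps $\cD(q)$ into $\cD(p)$. The set $\cD(q)$ is nonempty and closed under finite changes. So we can effectively extend any string until $\Phi$ outputs a bit string of any prescribed length.

We grow a tree by the scheme of Section~\ref{s:ioe}, together with a computable bit sequence $v$. At the start of stage $s$, the sequence $v$ is defined below a power of two $n_s\ge N_{|F_s|}$. For each $\tau\in F_s$, the output $\Phi^\tau$ is defined below $n_s$ and
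\begin{equation}\label{eq:inv}
\ip v{\Phi^\tau}_{n_s}\le2\eps n_s,\qquad\ip v{\Phi^\tau}_n\le(\alpha+9\eps)n\quad\text{for all }n\le n_s.
\end{equation}
Begin with a single leaf $\tau$, and $v=-\Phi^\tau$ below $n_0$.

At stage $s$ let $\sigma$ be the active leaf. Search for $A,M,M',m$ as in Lemma~\ref{lem:gap}, with $P=|F_s|$ and $N=n_s$. This is possible because (a) and (b) are decidable and (c) is c.e. Choose a power of two $n_{s+1}\ge\max(M'/\eps,N_{P+2^M})$. Extend the passive leaves so that $\Phi$ converges below $n_{s+1}$. For each $y\supseteq\sigma$ of length $M$, choose an extension $\tau_y$ with the same property. Apply (b) to a list $z_1,\dots,z_P$ that includes the outputs of the passive leaves, obtaining $v_1,\dots,v_m$.

Call $y$ \emph{good for $j$} if $v_j$ escapes $\Phi^{\tau_y},z_1,\dots,z_P$ on $[n_s,M']$. There is $j$ such that every $x$ of length $M$ is served within $[A,M]$ by some $y$ that is good for $j$. For otherwise we could choose a counterexample $x_j$ for each $j$. By (a), one $y$ serves all the $x_j$, and by (b) it is good for some $j$. This is a contradiction.

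Fix such a $j$. Replace $\sigma$ by the strings $\tau_y$ with $y$ good for $j$, and let $v=v_j$ on $[n_s,M')$. There are now at most $P+2^M$ leaves. By (c) and Hoeffding's inequality, we can define $v$ on $[M',n_{s+1})$ so that $\ip v{\Phi^\tau}_{[M',n)}\le\eps n$ for all these leaves $\tau$ and all $n\in[M',n_{s+1}]$. For $n\in[n_s,n_{s+1}]$ the total is then at most
\[2\eps n+(\alpha+6\eps)n+\eps n,\]
and at $n_{s+1}$ it is at most $M'+\eps n_{s+1}\le2\eps n_{s+1}$. So \eqref{eq:inv} is preserved.

Given a node $\rho$ of the resulting tree and a sequence $x$, some extension of $\rho$ in the tree serves $x$ at a length greater than $|\rho|$. Meeting each computable $x$ infinitely often in this way, we obtain a path $y\in\cD(q)$. But $\limsup_n\ip v{\Phi^y}_n/n\le\alpha+9\eps<\beta$, so $\Phi^y\notin\cD(p)$.
\end{proof}

\section{Some open questions}\label{s:q}

The proof of Proposition~\ref{prop:poly} concatenates many values into one, and steepness is what pays for this. We have no exact criterion when neither bound is steep.

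\begin{question}
Is $\IOE(n^2)\equiv_W\IOE(n^3)$?
\end{question}

The linear estimate in Lemma~\ref{lem:cells} depends on the convergence of $\sum1/g(n)$.

\begin{question}
For which $h$ is $\AED(h)\le_W\AED(g)$ when $\sum1/g(n)$ diverges?
\end{question}

Consistent separations of characteristics of this type are known for widely spaced parameters \cite{KlM,CKM}. Theorem~\ref{thm:B}(i) suggests a precise threshold.

\begin{question}
Let $g\ge h$ be steep, and suppose that for each $k$ we have $g(n)>h(n^k)$ infinitely often. Is $\frd(\neq^*,g)<\frd(\neq^*,h)$ consistent with $\mathrm{ZFC}$?
\end{question}

\end{document}
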